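# Minimax estimation of inverse autocovariance matrices for long memory processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the banded Cholesky estimate of the $n\times n$ inverse autocovariance matrix of a linear process with memory parameter $0<d<1/2$. With banding parameter $K$, its spectral norm error is shown to be $O_p(K^{-d}+(K\log n/n)^{1/2})$. This requires only fourth moments and upper bounds on the moving average and autoregressive coefficients. A suitable $K$ gives the rate $(\log n/n)^{d/(1+2d)}$, and a matching minimax lower bound is established. For every $d$, the exponent is more than three times the one obtained by Ing, Chiou and Guo. We also derive a faster rate for FARIMA processes and an improved rate for regression models with long memory errors.

## 1. Introduction

The inverse of the autocovariance matrix $\Omega_n=(\gamma_{i-j})_{1\le i,j\le n}$ of a stationary series enters Gaussian likelihoods, finite-past predictors and generalized least squares. Its estimation from a single realization is well understood when the spectral density is bounded above and away from zero. Wu and Pourahmadi [19] proved consistency of banded estimates, and Xiao and Wu [20] sharpened the rate. Cai, Ren and Zhou [3] found the minimax rates for Gaussian data, which Klockmann and Krivobokova [10] attained by a spline method. These results need $\Omega_n$ to have bounded norm, so they exclude spectral poles. Shu and Nan [13] and Zhai, Kolar and Wu [21] allow long memory, but their target is the contemporaneous precision matrix of a vector series.

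We work in the setting of Ing, Chiou and Guo [6], which allows poles. Assume
$$u_t=\sum_{j\ge0}\psi_jw_{t-j},\qquad \sum_{j\ge0}\alpha_ju_{t-j}=w_t,\qquad \psi_0=\alpha_0=1,\tag{1.1}$$
where, for some $0<d<1/2$,
$$|\psi_j|\le Mj^{d-1},\qquad |\alpha_j|\le Mj^{-1-d},\qquad j\ge1.\tag{1.2}$$
With $\mathcal F_t$ generated by $w_s$, $s\le t$, the innovations satisfy
$$E(w_t|\mathcal F_{t-1})=0,\qquad E(w_t^2|\mathcal F_{t-1})=\sigma^2>0,\qquad E(w_t^4|\mathcal F_{t-1})\le M'.\tag{1.3}$$

Let $B$ be the backshift operator. Write the error of the best linear predictor of $u_t$ from its $k$ predecessors as $A_k(B)u_t$, and let $\sigma_k^2$ be its variance. Given $K<n$, put $k_i=\min(i-1,K)$. Define the $n\times n$ matrices $T_n(K)$ and $D_n(K)$ by $(T_n(K)x)_i=A_{k_i}(B)x_i$ and $D_n(K)=\operatorname{diag}(\sigma_{k_i}^2)$. The banded Cholesky approximation to $\Omega_n^{-1}$ is
$$\Omega_n^{-1}(K)=T_n(K)'D_n(K)^{-1}T_n(K).$$
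The estimate $\hat\Omega_n^{-1}(K)$ replaces $A_k$ by its least squares estimate $\hat A_k$ over $t=k+1,\dots,n$, and $\sigma_k^2$ by
$$\hat\sigma_k^2=\frac1{n-k}\sum_{t=k+1}^n\{\hat A_k(B)u_t\}^2,\qquad 0\le k\le K.$$
This is the estimate of [6], except that $\hat\sigma_0^2$ is centered at the sample mean there. Only the $(1,1)$ entry is affected, and we treat both versions.

The main result of [6], Theorem 3.1, assumes $4q$ conditional moments and two further conditions on the coefficients of the $A_k$. For $\vartheta>1/q$ it bounds the spectral norm error by
$$O_p\bigg(\Big\{\frac{\log n\log K}{K^d}+\frac{K^{1+\vartheta}\log K}{n^{1-2d}}+\frac{K^{2+\vartheta}\log K}{n}\Big\}^{1/2}\bigg),\tag{1.4}$$
provided the expression in braces tends to zero. Even when all moments exist, the resulting power of $1/n$ is at most
$$e(d)=\min\Big\{\frac d{4+2d},\ \frac{d(1-2d)}{2+2d}\Big\}.$$
Inoue [7] later gave explicit formulas for inverse Toeplitz matrices, and Inoue and Yang [9] derived deterministic approximations to them for FARIMA models. To our knowledge, (1.4) has remained the best estimation bound under (1.1)–(1.2), and no lower bound was available for processes with a pole.

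Under (1.1)–(1.3) alone, we prove
$$\|\hat\Omega_n^{-1}(K)-\Omega_n^{-1}\|=O_p\Big(K^{-d}+\sqrt{\frac{K\log n}{n}}\Big)\tag{1.5}$$
whenever $K\le n^{1-c_1}$ for some $c_1>0$. The choice $K\asymp(n/\log n)^{1/(1+2d)}$ gives the rate $(\log n/n)^{d/(1+2d)}$, which we show to be minimax. The table compares the powers of $1/n$.

| $d$ | 0.1 | 0.25 | 0.4 | 0.49 |
|---|---|---|---|---|
| Ing, Chiou and Guo: $e(d)$ | 0.024 | 0.050 | 0.029 | 0.003 |
| Theorem 3.1: $d/(1+2d)$ | 0.083 | 0.167 | 0.222 | 0.247 |
| Theorem 4.1 (FARIMA): $2d/(1+4d)$ | 0.143 | 0.250 | 0.308 | 0.331 |

The optimal $K$ exceeds $n^{1/2}$, so it lies outside the range of the classical analysis of long autoregressions used by Berk [2] and in [6]. We handle such orders by measuring errors in the frequency domain, with a weight adapted to the poles.

Section 2 bounds the bias. Section 3 proves (1.5) and the lower bound. Section 4 treats FARIMA processes and regression residuals.

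## 2. Bias analysis of the banded inverse

By rescaling, take $\sigma=1$. The letters $C$ and $c$ denote positive constants depending only on the constants in the assumptions. Put $\ell=\log n$, with $n\ge3$. Euclidean and spectral norms are written $\|\cdot\|$.

Integrals are over the unit circle $z=e^{i\lambda}$, $|\lambda|\le\pi$, with normalized measure, and $\|\cdot\|_p$ is the $L^p$ norm. A vector $x$ is identified with $\sum_{s\ge1}x_sz^s$. The operator $P_I$ keeps the Fourier coefficients with indices in $I$. Set $\chi_m(z)=m/(1+m|\lambda|)$. Then $\|\chi_n\|_1\le C\ell$, and $|P_Ix|\le C\chi_n*|x|$ for every interval $I$ of at most $n$ integers.

Let $A=\sum\alpha_jz^j$ and $\psi=\sum\psi_jz^j$. By (1.1), $A\psi=1$, and the spectral density is $f=|A|^{-2}$. Since $A$ is bounded and $|\gamma_j|\le C(1+|j|)^{2d-1}$,
$$\|\Omega_m^{-1}\|\le C,\qquad \|\Omega_m\|\le Cm^{2d}.\tag{2.1}$$
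Write $\langle p,q\rangle=\int p\bar qf$, with norm $\|\cdot\|_f$. Our weight is
$$\rho_m=|A|+m^{-d}\asymp|A^{(m)}|+m^{-d},\qquad A^{(m)}=\sum_{j\le m}\alpha_jz^j.$$
We abbreviate $\rho=\rho_K$. Note that $\rho\le C$ and $\rho^{-2}\le f$.

In the spirit of Phillips and Solo [12], define
$$U_{t,m}=\sum_{j=1}^mu_{t+j}z^j,\qquad W_{t,m}=\sum_{j=1}^mw_{t+j}z^j,\qquad R_{t,m}=A^{(m)}U_{t,m}-W_{t,m}.$$
For $1\le i\le m$, the coefficients of $z^i$ and $z^{m+i}$ in $R_{t,m}$ are
$$-\sum_{j\ge i}\alpha_ju_{t+i-j}\qquad\text{and}\qquad\sum_{j=i}^m\alpha_ju_{t+m+i-j},\tag{2.2}$$
and there are no others.

**Lemma 2.1.** *Assume (1.1)–(1.3).*

(i) *Both variables in (2.2) have variance at most $C/i$.*

(ii) *$E|U_{t,m}(z)|^2\le Cm\rho_m(z)^{-2}$.*

(iii) *The average of $f$ over any arc containing $z$ is at most $Cf(z)$.*

(iv) *$\chi_n*\rho^{-2}\le C\ell\rho^{-2}$, and $\|\rho^{-1}\{\chi_n*(\rho|x|)\}\|_2\le C\ell\|x\|_2$ for all $x\in L^2$.*

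*Proof.* (i) By (1.2) and (2.1), the terms with $2^ri\le j<2^{r+1}i$ have a sum with standard deviation at most $C(2^ri)^{d}(2^ri)^{-1/2-d}$. Sum over $r\ge0$.

(ii) Part (i) and Minkowski's inequality give $E|A^{(m)}U_{t,m}|^2\le Cm$. Also, (2.1) gives $m^{-2d}E|U_{t,m}|^2\le Cm$.

(iii) The function $m^{-1}E|U_{t,m}|^2$ is the convolution of $f$ with the Fejér kernel, which is at least $cm$ on $|\lambda|\le\pi/m$. Hence the average of $f$ over the arc of radius $\pi/m$ centered at $z$ is at most $C\rho_m(z)^{-2}\le Cf(z)$. Any arc containing $z$ lies in such an arc of comparable length.

(iv) Since $\rho^{-2}\asymp\min(f,K^{2d})$, part (iii) also holds with $\rho^{-2}$ in place of $f$. The first claim follows because $\chi_n$ is a positive mixture of indicators of centered arcs. For the second, the Cauchy–Schwarz inequality gives
$$\{\chi_n*(\rho|x|)\}^2\le C\ell\,\chi_n*(\rho^2|x|^2).$$
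Integrate against $\rho^{-2}$ and apply the first claim. ∎

We shall use the theorem of Hunt, Muckenhoupt and Wheeden [5]. It states that if the product of the averages of $v$ and $1/v$ over every arc is at most $C_0$, then $\int|P_{[1,\infty)}x|^2v\le C\int|x|^2v$, with $C$ depending only on $C_0$. By Lemma 2.1(iii), it applies to $v=|A|^2$.

The identity (2.3) below is a resolvent form of the expansions of Inoue and Kasahara [8] and Inoue [7]; see also Widom [18] and Subba Rao and Yang [16]. The weighted inequality lets us control it without the regular variation assumed in [8].

Let $\Pi$ be the projection in $L^2(f)$ onto $\mathcal P_k=\operatorname{span}(z,\dots,z^k)$. Put $\xi_s=z^s|A|^2$, $m_s=\min(s,k+1-s)$ and
$$Q_n(a;x)=\|P_{[1,n]}(ax)\|_2^2+\|P_{[1,n]}(\bar ax)\|_2^2-\|ax\|_2^2.$$

**Lemma 2.2.** *Assume (1.1)–(1.3).*

(i) *For $x\in\mathbb C^n$,*
$$|x^*\Omega_n^{-1}x-Q_n(A;x)|\le Cn^{-2d}\|x\|^2,\qquad x^*\Omega_n^{-1}(K)x=Q_n(A_K/\sigma_K;x).$$

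(ii) *For $k\ge1$, $0\le\sigma_k^2-1\le C/k$ and $\|A_k-A\|_\infty\le Ck^{-d}$. In particular, $|A_k|\le C\rho_k$.*

(iii) *For $1\le s\le k$, $\Pi\xi_s=g_s+r_s$, where $|g_s|\le C|A|$ and $\|r_s\|_f\le Ck^{-1/2}m_s^{-d}$.*

*Proof.* For $p\in L^2(f)\subset L^2$, the product $\langle p,\xi_s\rangle$ is the $s$th Fourier coefficient of $p$. Therefore $\Pi\xi_s=\sum_t\Omega_k^{-1}(s,t)z^t$ for $1\le s\le k$.

Let $\mathbf e$ list the two orthonormal families $(z^{k+i}\bar A)_{i\ge1}$ and $(z^{1-i}A)_{i\ge1}$. Both are orthogonal to $\mathcal P_k$. Since
$$\xi_s=\sum_j\alpha_jz^{s+j}\bar A=\sum_j\alpha_jz^{s-j}A,$$
their closed span contains every $\xi_s$ with $s\notin[1,k]$. A function orthogonal to these $\xi_s$ belongs to $\mathcal P_k$. The closed span of $\mathbf e$ is thus $\mathcal P_k^\perp$.

The Gram matrix of $\mathbf e$ is $G=I+H$. The diagonal blocks of $H$ vanish, and its off-diagonal blocks are $(\beta_{k+i+j-1})_{i,j\ge1}$, where by (1.2)
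$$\beta_m=\sum_{v\ge0}\psi_v\alpha_{v+m},\qquad|\beta_m|\le C/m.$$
For finite sums $x=\sum_{i\ge1} x_iz^{k+i}$ and $y=\sum_{i\ge1} y_iz^{1-i}$, the weighted inequality gives
$$\|x\bar A+yA\|_f^2=\int|x\psi+y\bar\psi|^2|A|^2\ge c(\|x\|_2^2+\|y\|_2^2),$$
because $P_{[1,\infty)}(x\psi+y\bar\psi)=x\psi$. Hence $\|G^{-1}\|\le C$, uniformly in $k$.

The entries of $H$ are $O(k^{-1})$ and its columns have norm $O(k^{-1/2})$. The same is then true of
$$N=G^{-1}-I=-G^{-1}H=-H+HG^{-1}H.$$
The inner products of $\xi_s$ with $\mathbf e$ form the vector
$$\mathbf c_s=\big((\alpha_{k+i-s})_{i\ge1},(\alpha_{s+i-1})_{i\ge1}\big),$$
whose absolute entries sum to at most $Cm_s^{-d}$. Projecting onto $\mathcal P_k^\perp$ gives
$$\Pi\xi_s=(\xi_s-\mathbf c_s'\mathbf e)-\mathbf c_s'N\mathbf e.\tag{2.3}$$
As $\|G\|\le2$, this proves (iii). Taking the inner product with $\xi_t$ yields
$$\Omega_k^{-1}(s,t)=\langle\xi_s,\xi_t\rangle-\mathbf c_s'\mathbf c_t+O(k^{-1}m_s^{-d}m_t^{-d}).\tag{2.4}$$

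For $k=n$, the remainder matrix has norm at most $Cn^{-1}\sum_sm_s^{-2d}\le Cn^{-2d}$. The first two terms have quadratic form
$$\|Ax\|_2^2-\|P_{[n+1,\infty)}(Ax)\|_2^2-\|P_{(-\infty,0]}(\bar Ax)\|_2^2=Q_n(A;x).$$
The causal AR($K$) process with density $\sigma_K^2|A_K|^{-2}$ shares the autocovariances $\gamma_0,\dots,\gamma_K$. Its inverse autocovariance matrix is therefore $\Omega_n^{-1}(K)$. Repeat the calculation with $A_K/\sigma_K$ in place of $A$. Now $\beta_m=0$ for $m>K$, so $N=0$ and there is no remainder. This proves (i).

Finally, the first row of $\Omega_{k+1}^{-1}$ lists the coefficients of $A_k/\sigma_k^2$. By (2.4) in dimension $k+1$, its $t$th entry is $\alpha_{t-1}+O(k^{-1}m_t^{-d})$. Since $1\le\sigma_k^2\le\gamma_0$, the case $t=1$ gives the bound on $\sigma_k^2$. Summing over $t$ gives the rest of (ii). ∎

The reproducing kernel of $\mathcal P_k$ is
$$q_{k,\zeta}(z)=\sum_{s=1}^k\bar\zeta^s\,\Pi\xi_s(z)=\sum_{s,t=1}^k\Omega_k^{-1}(s,t)\bar\zeta^sz^t,$$
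so that $\langle p,q_{k,\zeta}\rangle=p(\zeta)$ for $p\in\mathcal P_k$. The Cholesky decomposition and Lemma 2.2(ii) give
$$\|q_{k,\zeta}\|_f^2=q_{k,\zeta}(\zeta)=\sum_{j=0}^{k-1}\frac{|A_j(\zeta)|^2}{\sigma_j^2}\le Ck\rho_k(\zeta)^2.\tag{2.5}$$
With $A_k^*=z^k\bar A_k$, the Christoffel–Darboux formula (Simon [14], Section 2.2) reads
$$q_{k,\zeta}(z)=z\bar\zeta\,\frac{A_k(z)\overline{A_k(\zeta)}-A_k^*(z)\overline{A_k^*(\zeta)}}{\sigma_k^2(1-z\bar\zeta)}.$$
Use it when $|z-\zeta|>1/k$, and use (2.5) with the Cauchy–Schwarz inequality otherwise. The result is
$$|q_{k,\zeta}(z)|\le C\rho_k(\zeta)\rho_k(z)\chi_k(z\bar\zeta).\tag{2.6}$$

**Lemma 2.3.** *Suppose $|a|,|\tilde a|\le C\rho$ and $|a-\tilde a|\le b_1+b_2/\rho$ for numbers $b_1,b_2\ge0$. Let $I$ be $\mathbb Z$ or an interval of at most $n$ integers. Then*
$$\big|\|P_I(ax)\|_2^2-\|P_I(\tilde ax)\|_2^2\big|\le C(b_1+\ell b_2)\|x\|_2^2.$$

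*Proof.* With $y=P_I((a+\tilde a)x)$, the difference is $\operatorname{Re}\int(a-\tilde a)x\bar y$. Clearly $\|y\|_2\le C\|x\|_2$. Also $\|y/\rho\|_2\le C\ell\|x\|_2$, trivially for $I=\mathbb Z$ and by Lemma 2.1(iv) otherwise. ∎

**Theorem 2.1.** *Assume (1.1)–(1.3). For all $1\le K<n$,*
$$\|\Omega_n^{-1}(K)-\Omega_n^{-1}\|\le CK^{-d}.$$

*Proof.* By Lemma 2.2(ii), $\|A_K/\sigma_K-A\|_\infty\le CK^{-d}$. Apply Lemma 2.3 with $b_2=0$ to each term of $Q_n$, and use Lemma 2.2(i). ∎

## 3. Main results

Throughout this section, (1.1)–(1.3) hold, $1\le K\le n^{1-c_1}$, and $n$ is large. Put
$$\delta=(K\ell/n)^{1/2},\qquad\epsilon=\delta+(K/n)^{1/2-d},\qquad\kappa=\min(\epsilon,\ell K^{-2d}).$$
Note that $\epsilon=O(n^{-c})$. Let $\hat\gamma_j=n^{-1}\sum_{t=1}^{n-|j|}u_tu_{t+|j|}$, and define
$$\Delta_m=\sum_{|j|<m}\Big(1-\frac{|j|}m\Big)(\hat\gamma_j-\gamma_j)z^j,\qquad\Delta=2\Delta_{2K}-\Delta_K.$$
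For $|j|\le K$, the $j$th Fourier coefficient of $\Delta$ is $\hat\gamma_j-\gamma_j$. The estimation error will be expressed through
$$h=\rho^2|\Delta|,\qquad\theta=n^{-1}\big(K+\|\rho U_{0,K}\|_\infty^2+\|\rho U_{n-K,K}\|_\infty^2\big).$$
Four lemmas lead to bounds on $h$ and $\theta$. Two propositions then convert these into the main theorem.

Let $X_t$ and $Y_t$ be possibly two-sided linear filters of $w_t$ with square summable coefficients. For an interval $I$ of at most $n$ integers, put
$$\mathcal C(X,Y)=n^{-1}\sum_{t\in I}(X_t\bar Y_t-EX_t\bar Y_t).$$
Let $\Lambda(X)$ be the norm of the $n\times n$ autocovariance matrix of $X$. The first lemma is a form of the moment bound of Findley and Wei [4].

**Lemma 3.1.** *$E|\mathcal C(X,Y)|^2\le Cn^{-1}\Lambda(X)E|Y_0|^2$.*

*Proof.* By (1.3), a quadratic form $\sum b_{ij}w_iw_j$ has variance at most $C\sum|b_{ij}|^2$. Indeed, its off-diagonal part and its centered diagonal part are both sums of martingale differences. Write $(X_t)_{t\in I}=\Phi_1w$ and $(Y_t)_{t\in I}=\Phi_2w$. In Frobenius norm,
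$$\|\Phi_2^*\Phi_1\|_F^2\le\|\Phi_1\|^2\|\Phi_2\|_F^2\le\Lambda(X)\,nE|Y_0|^2.\qquad∎$$

For a given $m$, write $u_t=u_t'+u_t''$ with $u_t'=\sum_{j\le m}\psi_jw_{t-j}$, and split $U_{t,m}=U_{t,m}'+U_{t,m}''$ accordingly. By (1.2),
$$U_{t,m}'=\sum_{j\le m}\psi_jW_{t-j,m},\qquad E(u_t'')^2\le Cm^{2d-1},\qquad\Lambda(u')\le Cn^{2d}.\tag{3.1}$$

**Lemma 3.2.** (i) *For $m\le n$, $E\|W_{t,m}\|_\infty^2+E\|\rho_mU_{t,m}\|_\infty^2\le Cm\ell$.*

(ii) *Let $t$ range over at most $2n$ consecutive integers. Let $Z_t$ be $\mathcal F_{t-1}$-measurable polynomials of degree at most $4K$, with $E|Z_t(z)|^4\le CK^2$. With probability tending to one,*
$$\Big\|\sum_tw_tZ_t\Big\|_\infty^2\le C\ell\Big(nK+\Big\|\sum_t|Z_t|^2\Big\|_\infty\Big).$$

*Proof.* For real square integrable martingale differences $y_t$,
$$P\Big(\Big|\sum y_t\Big|\ge x,\ \sum\{y_t^2+E(y_t^2|\mathcal F_{t-1})\}\le v\Big)\le2e^{-x^2/(2v)}.\tag{3.2}$$
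This inequality of Bercu and Touati [1] follows from $e^{y-y^2/2}\le1+y+y^2/2$. We apply it to real and imaginary parts.

As in [20], we pass to a grid. By Bernstein's inequality for derivatives, the supremum of a polynomial of degree at most $D$ is at most twice its maximum over $7D$ equally spaced points.

(i) We have $E\{\sum_{j=1}^m(w_{t+j}^2+1)\}^2\le Cm^2$. For $y\ge1$, (3.2) with $v=y^{3/2}m$ gives
$$P(\|W_{t,m}\|_\infty>Cy\sqrt{m\ell})\le Cmn^{-2\sqrt y}+Cy^{-3}\le Cy^{-3}.$$
Integration gives the bound for $W_{t,m}$. The bound for $A^{(m)}U_{t,m}$ follows from Lemma 2.1(i), and that for $m^{-d}U_{t,m}$ from (3.1).

(ii) At each grid point, $\sum(w_t^2-1)|Z_t|^2$ has mean zero and variance at most $CnK^2$. With probability $1-O(K/n)$, therefore,
$$V:=\sum_t(w_t^2+1)|Z_t|^2\le nK+2\sum_t|Z_t|^2$$
on the whole grid. By Markov's inequality, $V\le n^4$ on the grid with probability tending to one. Now apply (3.2) with $x^2=6\ell v$ at each grid point and each $v=2^jnK\le2n^4$, $j\ge0$. The total exceptional probability is $O(K\ell n^{-3})$. ∎

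When $Z_t(z)$ is linear in $w$, the fourth moment condition in (ii) follows from $E|Z_t(z)|^2\le CK$, by the Burkholder and Minkowski inequalities.

**Lemma 3.3.** *Let $m\in\{K,2K\}$ and $\mathbf w_t=(w_{t+1-m},\dots,w_{t+m})'$. Then*
$$\Big\|n^{-1}\sum_{t=0}^{n-m}(\mathbf w_t\mathbf w_t'-I)\Big\|=O_p(\delta).$$

*Proof.* Let $w_t^0=w_t$ for $1-m\le t\le n$, and $w_t^0=0$ otherwise. The matrix $\Sigma=\sum_{t\in\mathbb Z}\mathbf w_t^0\mathbf w_t^{0\prime}$ is Toeplitz, with entries $s_j=\sum_tw_t^0w_{t-j}^0$. By Parseval's identity, the terms with $t\notin[0,n-m]$ contribute a matrix of norm at most
$$\|W_{-m,2m}\|_\infty^2+\|W_{n-2m,2m}\|_\infty^2=O_p(K\ell).$$
Also $s_0=n+m+O_p(\sqrt n)$. Put
$$Z_t=\sum_{j=1}^{2m}w_{t-j}^0z^j,\qquad L=\Big\|\sum_{j=1}^{2m}s_jz^j\Big\|_\infty=\Big\|\sum_{t=1-m}^nw_tZ_t\Big\|_\infty.$$
Then $\|\Sigma-s_0I\|\le2L$ and $\sum_t|Z_t|^2\le2m\|\Sigma\|\le2m(s_0+2L)$. By Lemma 3.2(ii), $L^2\le C\ell K(n+L)$ with probability tending to one. Hence $L=O_p(n\delta)$, and the lemma follows. ∎

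**Lemma 3.4.** *We have*
$$\theta=O_p(\delta^2),\qquad\|h\|_\infty=O_p(\epsilon),\qquad\big\|h/(\delta+\kappa\rho^{-2})\big\|_\infty=O_p(1).$$

*Proof.* The first claim follows from Lemma 3.2(i). Fix $m\in\{K,2K\}$, drop it from the subscripts of $U,W,R$, and take $I=[0,n-m]$ in $\mathcal C$.

If the data are extended by zeros, the sample part of $\Delta_m$ equals $(nm)^{-1}\sum_{t\in\mathbb Z}|U_t|^2$. There are $2(m-1)$ incomplete windows. Each has a length $j<m$, for which $\rho\le C\rho_j$. Lemmas 2.1(ii) and 3.2(i) therefore give
$$E\|\rho^2\{\Delta_m-m^{-1}\mathcal C(U,U)\}\|_\infty\le C\delta^2.$$
Since $A^{(m)}U=W+R$,
$$\rho^2m^{-1}|\mathcal C(U,U)|\le C\big\{m^{-1}|\mathcal C(W,W)|+m^{-1}|\mathcal C(W,R)|+\Theta\big\},$$
where
$$\Theta=m^{-1}|\mathcal C(R,R)|+m^{-1-2d}|\mathcal C(U,U)|.$$
The first term is uniformly $O_p(\delta)$ by Lemma 3.3. For the second, bound the supremum by a sum over pairs of coefficients. Lemmas 2.1(i) and 3.1 give
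$$m^{-1}E\|\mathcal C(W,R)\|_\infty\le C\sum_{i\le m}(ni)^{-1/2}\le C\delta.$$

We bound $\Theta$ in two ways. The processes in (2.2) have $\Lambda\le Ci^{-2d}n^{2d}$, so
$$m^{-1}E\|\mathcal C(R,R)\|_\infty\le Cm^{-1}n^{d-1/2}\sum_{i,j\le m}i^{-d}j^{-1/2}\le C(m/n)^{1/2-d}.$$
Next,
$$\mathcal C(U,U)=\mathcal C(U',U')+\mathcal C(U',U'')+\mathcal C(U'',U).$$
Here $U_t'$ is a linear form in $\mathbf w_t$ whose coefficient vector has norm at most $Cm^{1/2+d}$. By Lemma 3.3, the first term is uniformly $O_p(m^{1+2d}\delta)$. By (3.1) and Lemma 3.1, the expected suprema of the other two are at most $Cm^2n^{d-1/2}m^{d-1/2}$. Consequently,
$$\|\Theta\|_\infty=O_p(\epsilon).\tag{3.3}$$

For the second bound, write
$$R_t=\sum_{j=1}^m\alpha_j(z^jU_t-U_{t-j})-\sum_{j>m}\alpha_jU_{t-j}.$$
After cancellation, $z^jU_t-U_{t-j}$ consists of two windows of length $j$. Lemma 3.2(i) gives
$$(E\|\rho R_t\|_\infty^2)^{1/2}\le C\sum_{j\ge1}j^{-1-d}\{\ell\min(j,m)\}^{1/2}\le C\ell^{1/2}m^{1/2-d}.$$
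Together with $E\|\rho U_t\|_\infty^2\le Cm\ell$, this yields $E\|\rho^2\Theta\|_\infty\le C\ell K^{-2d}$. Combining this with (3.3) and $\rho\le C$, we get $\|\rho^2\Theta\|_\infty=O_p(\kappa)$. Both claims about $h$ follow. ∎

For polynomials of degree at most $K$, define
$$\langle p,q\rangle_n=n^{-1}\sum_{t=K+1}^np(B)u_t\,\overline{q(B)u_t}.$$
Write $q_\zeta=q_{K,\zeta}$ and $F=\sup_{|\zeta|=1}|\langle A_K,q_\zeta\rangle_n|$. The next result is deterministic. It holds for any real data vector, with $h$, $\theta$ and $F$ computed from that vector.

**Proposition 3.1.** *There is $c_0>0$ with the following property. If $\ell^3(\|h\|_\infty+\theta)\le c_0$ and $h\le b_1+b_2\rho^{-2}$ with $b_1,b_2\ge0$, then*
$$\|\hat\Omega_n^{-1}(K)-\Omega_n^{-1}(K)\|\le C\{\min(F,\ell b_1)+b_1+\ell^2(b_2+\theta)\}.$$

*Proof.* Let $\hat T$ and $\hat D$ be the leading $K\times K$ blocks of the estimated Cholesky factors. With $x_{[K]}=(x_1,\dots,x_K)'$,
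$$x^*\hat\Omega_n^{-1}(K)x=x_{[K]}^*\hat T'\hat D^{-1}\hat Tx_{[K]}+\|P_{[K+1,n]}(\hat A_Kx/\hat\sigma_K)\|_2^2.\tag{3.4}$$
The same identity holds for $\Omega_n^{-1}(K)$, with $\Omega_K^{-1}$ in the first term and $A_K/\sigma_K$ in the second.

*Step 1: the Toeplitz matrix $\hat\Gamma=(\hat\gamma_{i-j})_{i,j\le K}$.* Let $V$ be the $K\times K$ Toeplitz matrix with symbol $|\Delta|$. Then
$$\pm(\hat\Gamma-\Omega_K)\le V\le\|h\|_\infty\Omega_K\le\Omega_K/2.$$
Thus $(\Omega_K+V)^{-1}\le\hat\Gamma^{-1}\le(\Omega_K-V)^{-1}$, which implies
$$\|\hat\Gamma^{-1}-\Omega_K^{-1}\|\le2\|\Omega_K^{-1}V\Omega_K^{-1}\|.$$
For a unit vector $x$, let $p=\Omega_K^{-1}x$. Then
$$p^*Vp\le b_1\|p/\rho\|_2^2+b_2\|p/\rho^2\|_2^2.$$
We have $\|p/\rho\|_2^2\le x^*\Omega_K^{-1}x\le C$. Moreover, $p(z)$ is the integral of $q_\zeta(z)x(\zeta)$ over $\zeta$. Hence (2.6) and Lemma 2.1(iv) give $\|p/\rho^2\|_2\le C\ell$. It follows that
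$$\|\hat\Gamma^{-1}-\Omega_K^{-1}\|\le C(b_1+\ell^2b_2).\tag{3.5}$$

*Step 2: the leading block.* Extend the data by zeros and let $X=(u_{s+j})_{s\in\mathbb Z,\,1\le j\le K}$, so that $X'X=n\hat\Gamma$. Let $X_e$ consist of the rows with $s<0$ or $s>n-K$. By Parseval's identity, for real $x$,
$$n^{-1}\|X_ex\|^2\le\theta\|x/\rho\|_2^2\le2\theta\,x'\hat\Gamma x.\tag{3.6}$$
The entries $(s,i)$ of $X\hat T'$ with $0\le s\le n-i$ are the residuals of the regression of order $i-1$. Let $\mathcal M$ be the mask that keeps only the other entries. By the normal equations,
$$X'X\hat T'-X_e'\mathcal M(X_e\hat T')$$
is lower triangular, with the residual sums of squares on its diagonal. Put
$$S=\hat T\hat\Gamma\hat T',\qquad J=n^{-1}(X_e\hat T')'\mathcal M(X_e\hat T'),\qquad\tilde D=\operatorname{diag}\{(1-k/n)\hat\sigma_k^2\}_{0\le k<K}.$$
Multiplying on the left by $\hat T/n$ shows that the symmetric matrix $S-\tilde D$ agrees with $J$ on and above the diagonal.

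Triangular truncation of a $K\times K$ matrix increases its norm by a factor of at most $C\log(2K)$ (Kwapień and Pełczyński [11]). The mask $\mathcal M$ keeps one whole block of rows and one triangle. Using the truncation bound twice, with (3.6),
$$\|S-\tilde D\|\le C\ell\|J\|\le C\ell^2\theta\|S\|.$$
Now $\|\tilde D\|\le\hat\gamma_0\le2\gamma_0$, and $S_{ii}\ge\sigma_{i-1}^2/2\ge1/2$. For small $c_0$, it follows that $\|S-\hat D\|\le C\ell^2\theta$ and that the eigenvalues of $S$ and $\hat D$ lie in $[c,C]$. Also, $\|\hat T\|^2\le\|S\|\|\hat\Gamma^{-1}\|\le C$. Since $\hat T'S^{-1}\hat T=\hat\Gamma^{-1}$,
$$\|\hat T'\hat D^{-1}\hat T-\hat\Gamma^{-1}\|\le C\ell^2\theta.\tag{3.7}$$

*Step 3: the filter of order $K$.* Let $\mathcal D(p,q)=\langle p,q\rangle_n-\langle p,q\rangle$. Subtracting the end terms from the sum over the zero-extended data gives
$$\mathcal D(p,q)=\int p\bar q\Delta-\frac1n\int P_{[1,K]}(pU_{0,K})\overline{qU_{0,K}}-\frac1n\int P_{[K+1,2K]}(pU_{n-K,K})\overline{qU_{n-K,K}}.$$
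Both projections have norm at most $C\ell$ on $L^\infty$, so
$$|\mathcal D(p,q)|\le\|p/\rho\|_\infty\int\frac{|q|}\rho\,(h+C\ell\theta).\tag{3.8}$$
By (2.6),
$$|\mathcal D(p,q_\zeta)|\le C\|p/\rho\|_\infty\,\rho(\zeta)\{(\chi_n*h)(\zeta)+\ell^2\theta\}.\tag{3.9}$$

Take $p=\hat A_K-A_K\in\mathcal P_K$. The population and sample normal equations are $\langle A_K,q_\zeta\rangle=0$ and $\langle\hat A_K,q_\zeta\rangle_n=0$. Therefore
$$p(\zeta)=\langle\hat A_K,q_\zeta\rangle=-\mathcal D(A_K,q_\zeta)-\mathcal D(p,q_\zeta).\tag{3.10}$$
The expression in braces in (3.9) is at most $Cc_0/\ell$. Hence
$$\|p/\rho\|_\infty\le Cc_0\ell^{-1}(1+\|p/\rho\|_\infty),$$
and $\|p/\rho\|_\infty\le C/\ell$ for small $c_0$.

By Lemma 2.1(iv), $\chi_n*h\le C\ell(b_1+b_2\rho^{-2})$. Also $|\mathcal D(A_K,q_\zeta)|\le F$. Substituting into (3.9) and (3.10),
$$|p|\le C\{\min(F,\ell b_1)+b_1+\ell^2\theta+\ell b_2/\rho\}.\tag{3.11}$$

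The normal equations further give
$$(1-K/n)\hat\sigma_K^2=\langle\hat A_K,A_K\rangle_n=\sigma_K^2+\mathcal D(\hat A_K,A_K).$$
By (3.8), $|\hat\sigma_K^2-\sigma_K^2|\le C(\int h+\ell\theta)$. This is at most $1/2$ for small $c_0$. It is also at most $C(b_1+b_2+\ell\theta)$, because $\int\rho^{-2}\le\gamma_0$. So $|\hat A_K/\hat\sigma_K-A_K/\sigma_K|$ obeys the bound in (3.11) as well.

Lemma 2.3 now controls the error in the second term of (3.4), while (3.5) and (3.7) control the first. ∎

**Proposition 3.2.** *$F=O_p(\delta+K^{-d})$.*

*Proof.* Write $A_K(B)u_t=w_t+\tau_t$. Then $E\tau_t^2=\sigma_K^2-1\le C/K$, and $\tau_t$ is uncorrelated with $u_{t-1},\dots,u_{t-K}$. Put
$$Z_t(\zeta)=\overline{q_\zeta(B)u_t}=\sum_{s=1}^K\zeta^s(\Pi\xi_s)(B)u_t.$$
By (2.5), $E|Z_t|^2\le CK$. Extending the sum over $t$ to the zero-extended data gives, uniformly in $\zeta$,
$$\sum_{t=K+1}^n|Z_t|^2\le n(1+\|h\|_\infty)\|q_\zeta\|_f^2=O_p(nK).$$
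Lemma 3.2(ii) then shows that $\|n^{-1}\sum_tw_tZ_t\|_\infty=O_p(\delta)$.

The remaining part of $F$ is at most $\sum_{s\le K}|\mathcal C((\Pi\xi_s)(B)u,\tau)|$. By Lemma 2.2(iii),
$$(\Pi\xi_s)(B)u_t=(g_s\psi)(B)w_t+(r_s\psi)(B)w_t.$$
The first process has spectral density at most $C$. By Lemma 3.1, its expected contribution is at most $C(nK)^{-1/2}$. By the Cauchy–Schwarz inequality, that of the second is at most $CK^{-1}m_s^{-d}$. The sum over $s$ is $O((K/n)^{1/2}+K^{-d})$. ∎

We can now state the upper bound.

**Theorem 3.1.** *Assume (1.1)–(1.3), and let $1\le K\le n^{1-c_1}$ for some $c_1>0$. Then*
$$\|\hat\Omega_n^{-1}(K)-\Omega_n^{-1}\|=O_p\Big(K^{-d}+\sqrt{\frac{K\log n}n}\Big).$$
*In particular, for $K\asymp(n/\log n)^{1/(1+2d)}$,*
$$\|\hat\Omega_n^{-1}(K)-\Omega_n^{-1}\|=O_p\big((\log n/n)^{d/(1+2d)}\big).$$
*These bounds are uniform over all processes with given $d,M,M',\sigma$. If $\hat\sigma_0^2$ is centered as in [6], they hold with the additional term $n^{2d-1}$.*

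*Proof.* By Lemma 3.4, Proposition 3.1 applies with probability tending to one, with $b_1=O_p(\delta)$ and $b_2=O_p(\kappa)$. Furthermore,
$$\ell^2\kappa\le\ell^2(\epsilon\ell)^{1/2}K^{-d}=o(K^{-d}),\qquad\ell^2\delta^2=o(\delta).$$
Proposition 3.2 and Theorem 2.1 give the stated bound. Every constant and exceptional probability used above depends on the process only through $d,M,M'$, which gives uniformity.

Centering replaces $\hat\sigma_0^2=\hat\gamma_0$ by $n(\hat\gamma_0-\bar u^2)/(n-1)$, where $\bar u$ is the sample mean. By (2.1), $E\bar u^2\le Cn^{2d-1}$. Only the $(1,1)$ entry of the estimate changes, and it changes by $O_p(n^{2d-1})$. ∎

**Remark 3.1.** The centered estimate attains the same rate when $d\le(\sqrt{17}-1)/8\approx0.39$. For Gaussian FARIMA processes, $\bar u^2$ has exact order $n^{2d-1}$. For larger $d$, the additional term therefore cannot be dropped, which is why we do not center.

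**Remark 3.2.** Suppose an estimate with $\hat d-d=O_p(1/\log n)$ is available. Let $\hat K$ be the power of two nearest to $(n/\log n)^{1/(1+2\hat d)}$. With arbitrarily high probability, $\hat K$ takes one of a bounded number of nonrandom values of the optimal order. Hence $\hat\Omega_n^{-1}(\hat K)$ attains the same rate.

For the converse, let $\mathcal G(d,M)$ be the class of processes satisfying (1.1)–(1.2) with independent $N(0,1)$ innovations. As in [3], we perturb the spectral density locally and apply Fano's inequality. Here all the alternatives have densities of exact order $|\lambda|^{-2d}$, so the bound also holds when the pole is known to be present.

**Theorem 3.2.** *Let $0<d<1/2$ and $M>1$. There is $c>0$ such that, for all large $n$ and every estimate $\Xi_n$ based on $u_1,\dots,u_n$,*
$$\sup_{\mathcal G(d,M)}P\big(\|\Xi_n-\Omega_n^{-1}\|\ge c(\log n/n)^{d/(1+2d)}\big)\ge\tfrac12.$$

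*Proof.* Let $K=\lceil(n/\ell)^{1/(1+2d)}\rceil$ and let $\eta>0$ be small. For integers $K/8\le\nu\le K/4$, set $z_\nu=e^{2\pi i\nu/K}$ and
$$p_\nu(z)=\eta K^{-1-d}\sum_{j=K+1}^{2K}\cos(2\pi\nu j/K)z^j.$$
Put $p_0=0$. Let $P_\nu$ be the law of the sample when $A=(1-z)^d(1+p_\nu)$, and let $\Omega_{n,\nu}$ be its covariance matrix.

*Membership.* For $j\ge1$, the coefficients of $(1-z)^d$ and $(1-z)^{-d}$ are bounded by $j^{-1-d}$ and $j^{d-1}$, respectively. The norm $|a|_*=\sup_j(1+j)^{1+d}|a_j|$ on power series satisfies $|ab|_*\le C|a|_*|b|_*$. Since $|p_\nu|_*\le C\eta$, the Neumann series gives $|(1+p_\nu)^{-1}-1|_*\le C\eta$. The perturbation therefore changes $\alpha_j$ by at most $C\eta j^{-1-d}$ and $\psi_j$ by at most $C\eta j^{d-1}$. For small $\eta$, all these processes lie in $\mathcal G(d,M)$.

*Separation.* By (2.5) and Lemma 2.2(ii), uniformly over the class,
$$n^{-1}q_{n,z}(z)=|A(z)|^2+O(n^{-d}).$$
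The left side is the quadratic form of $\Omega_n^{-1}$ at a unit vector depending only on $z$. Now $p_\nu(z_\nu)=\eta K^{-d}/2$, while $p_{\nu'}(z_\nu)=0$ for $\nu'\ne\nu$. Also $|1-z_\nu|\ge c$. For large $n$, therefore,
$$\|\Omega_{n,\nu}^{-1}-\Omega_{n,\nu'}^{-1}\|\ge c\eta K^{-d},\qquad\nu\ne\nu'.\tag{3.12}$$

*Information.* Take $f=|1-z|^{-2d}$ and $g=|1+p_\nu|^{-2}-1$, so that $|g|\le C|p_\nu|\le1/2$. Let $\mu_i$ be the eigenvalues of $\Omega_{n,0}^{-1}\Omega_{n,\nu}-I$. They are the eigenvalues of $p\mapsto\Pi(gp)$ on $\mathcal P_n$, so $|\mu_i|\le1/2$. With $(\varphi_i)$ an orthonormal basis of $\mathcal P_n$, the Kullback–Leibler divergence satisfies
$$\mathrm{KL}(P_\nu,P_0)=\tfrac12\sum_i\{\mu_i-\log(1+\mu_i)\}\le\sum_i\mu_i^2\le\sum_i\|g\varphi_i\|_f^2=\int g^2q_{n,z}(z)f.$$
By (2.5) and then (2.1), this is at most
$$Cn\|p_\nu\|_2^2+Cn^{1-2d}\|p_\nu\|_f^2\le Cn\|p_\nu\|_2^2\le C\eta^2\ell.$$

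Fano's inequality (see Tsybakov [17], Chapter 2) states that if $J$ laws each have divergence at most $\beta$ from a common law, any test among them has average error at least $1-(\beta+\log2)/\log J$. Here $\log J\ge c\ell$, so the error is at least $1/2$ for small $\eta$ and large $n$. Apply this to the test that selects the $\Omega_{n,\nu}^{-1}$ nearest to $\Xi_n$, and use (3.12). ∎

## 4. Some extensions

### 4.1. A faster rate for FARIMA processes

Suppose that, in addition,
$$c|\lambda|^d\le|A(e^{i\lambda})|\le C|\lambda|^d,\qquad|\alpha_{j+1}-\alpha_j|\le Cj^{-2-d}.\tag{4.1}$$
Causal invertible FARIMA processes satisfy (4.1). For them, $(1-z)A$ is $(1-z)^{1+d}$ times a rational function without zeros or poles in the closed unit disc.

**Theorem 4.1.** *Under the assumptions of Theorem 3.1 and (4.1),*
$$\|\hat\Omega_n^{-1}(K)-\Omega_n^{-1}\|=O_p\big(K^{-2d}\log^3n+(K/n)^{1/2}\log^{3/2}n\big).$$
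*For $K\asymp n^{1/(1+4d)}$, this is $O_p(n^{-2d/(1+4d)}\log^3n)$.*

*Proof.* Proposition 3.1 and Lemma 3.4 bound the estimation error by $O_p(\ell\delta+\ell^3K^{-2d})$. It remains to improve the bias bound.

Summation by parts gives $|A-A^{(K)}|\le CK^{-d}/(1+K|\lambda|)$. Both $A$ and $A_K$ are orthogonal to $\mathcal P_K$, and $A_K-A^{(K)}\in\mathcal P_K$. By (2.6),
$$|(A_K-A^{(K)})(\zeta)|=|\langle A-A^{(K)},q_\zeta\rangle|\le C\rho(\zeta)(\chi_K*\omega)(\zeta),$$
where
$$\omega(e^{i\mu})=\frac{|K\mu|^{-d}+|K\mu|^{-2d}}{1+K|\mu|},\qquad\int\omega\le C/K.$$

Let $\zeta=e^{i\lambda}$. If $K|\lambda|\le1$, the convolution is at most $C$. Otherwise, the points at distance at least $|\lambda|/2$ from $\lambda$ contribute at most $C/|K\lambda|$. The remaining arc contributes at most $C|K\lambda|^{-1-d}\log(2+K|\lambda|)$. Consequently,
$$\rho|A_K-A|\le\frac{C\rho^2}{1+K|\lambda|}\le CK^{-2d}.$$
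Lemma 2.2 and Lemma 2.3, with $b_1=C/K$ and $b_2=CK^{-2d}$, now bound the bias by $C\ell K^{-2d}$. ∎

### 4.2. Estimates based on regression residuals

Consider $y_t=\mathbf x_t'\boldsymbol\beta+u_t$, where the regressors are nonrandom, of fixed dimension, and otherwise arbitrary. Let $\tilde\Omega_n^{-1}(K)$ be the estimate computed from the least squares residuals, with or without centering in $\hat\sigma_0^2$.

**Theorem 4.2.** *Assume (1.1)–(1.3) and $Kn^{2d-1}\log^3n\to0$. Then*
$$\|\tilde\Omega_n^{-1}(K)-\Omega_n^{-1}\|=O_p\big(K^{-d}+Kn^{2d-1}\log^2n\big).$$
*For $K\asymp n^{(1-2d)/(1+d)}$, this is $O_p(n^{-d(1-2d)/(1+d)}\log^2n)$.*

*Proof.* Let $\mathbf u=(u_1,\dots,u_n)'$, and let $(\mathbf v_i)$ be an orthonormal basis of the column space of the design. The residual vector is $\tilde{\mathbf u}=\mathbf u-\sum_i(\mathbf v_i'\mathbf u)\mathbf v_i$. Denote its sample autocovariances by $\tilde\gamma_j$.

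The quantity $n(\tilde\gamma_j-\hat\gamma_j)$ is a sum of a bounded number of products $(\mathbf a'\mathbf u)(\mathbf b'\mathbf u)$, with nonrandom $\mathbf a,\mathbf b$ of norm at most one. By (2.1),
$$E|\tilde\gamma_j-\hat\gamma_j|\le Cn^{2d-1},\qquad E\|\tilde{\mathbf u}-\mathbf u\|^2\le Cn^{2d}.$$
Passing to residuals thus changes $h$ by $O_p(Kn^{2d-1})$ uniformly. It changes each window in $\theta$ by at most $\sqrt K\|\tilde{\mathbf u}-\mathbf u\|$. Proposition 3.1 therefore applies to $\tilde{\mathbf u}$, with probability tending to one, with
$$b_1=O_p(\delta+Kn^{2d-1}),\qquad b_2=O_p(\kappa),\qquad\theta=O_p(\delta^2+Kn^{2d-1}).$$
With Theorem 2.1, the error is $O_p(K^{-d}+\ell\delta+\ell^2Kn^{2d-1})$. The middle term can be dropped, since the geometric mean of the other two is at least $\ell(K/n)^{1/2}n^{d/2}$. Centering adds only $O_p(n^{2d-1})$. ∎

**Remark 4.1.** Theorem 4.1 of [6] gives the bound (1.4) in this regression model. The exponent $d(1-2d)/(1+d)$ is at least $2e(d)$. We do not claim that the rates in this section are minimax. In particular, methods that model the pole explicitly, such as that of Soulier [15], use information that the banded estimate ignores.
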